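\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assump}{Assumption}

\newcommand{\ep}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\mopt}{\mathsf{MAX}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Wlow}{\underline{W}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Blue}{\mathrm{Blue}}

\title{An EPTAS for Stochastic Dynamic Programs without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

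\begin{document}
\maketitle

\begin{abstract}
We study stochastic dynamic programs in which a system with $q$ states is driven by $n$ items, each usable once. Fu, Li and Xu gave an approximation scheme for the case where $q$ is a constant and the state never decreases. Its error is additive, and proportional to the optimum from the best starting state. We prove that a bounded number of states is enough. For \emph{arbitrary} transitions and nonnegative expected profits, a policy earning at least $(1-\ep)\opt$ can be computed in time $f(q,\ep)$ times a fixed polynomial in the input length. This gives efficient approximation schemes for problems in which the state moves in both directions, including the following.
\begin{enumerate}
\item \emph{Posted Pricing with Reusable Units}: customers are approached in an adaptive order, rented units come back at random, and valuations depend on a Markovian market.
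\item \emph{Stochastic Target with Losses}: single-use bets raise or lower a bounded fortune. The probability of reaching the target is approximated with relative error, however small it is.
\item \emph{Programs with Exact Budgets}: any program of our class may also have a fixed number of budgets of arbitrary size, with bounded random consumption in each step.
\end{enumerate}
Unless $\mathrm{P}=\mathrm{NP}$, there is no FPTAS for six states, and no finite ratio is achievable if $q$ is unbounded or if one expected profit may be negative.
\end{abstract}

\section{Introduction}

Many adaptive optimization problems have the following form. A system has a few states, and a decision maker has a large stock of items. Using an item earns a profit, moves the system at random, and removes the item from the stock. The items may be boxes to open, candidates to interview, or recommendations that must not be repeated. The question is which item to use next.

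Formally, an instance has a set $\cV$ of $q$ \emph{states}, an initial state $s_0$, a set $\cA$ of $n$ \emph{items}, and a list of \emph{actions}. An action $a$ belongs to an item $i(a)$ and can be played only in its \emph{source} state $s(a)$. It has expected profit $g_a$, and it moves the system to state $t$ with probability $p_a(t)$, independently of the past. Playing $a$ consumes $i(a)$, together with all other actions of that item. A policy observes the state and may stop at any time. All numbers are rational, and $N$ is the length of the input.

A \emph{configuration} $(s,A)$ consists of the current state and the set of remaining items. Its optimal expected profit satisfies Bellman's equation \cite{bellman}:
\begin{equation}\label{eq:bellman}
\DP(s,A)=\max\Big\{0,\ \max_{a:\ s(a)=s,\ i(a)\in A}\Big(g_a+\sum_{t\in\cV}p_a(t)\,\DP\big(t,A\setminus\{i(a)\}\big)\Big)\Big\}.
\end{equation}
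We write $\opt=\DP(s_0,\cA)$. There are $q2^n$ configurations, so \eqref{eq:bellman} is not an efficient algorithm.

This is the model of Fu, Li and Xu \cite{flx}. They also allow a bound $T$ on the number of steps and a nonnegative terminal profit. Both can be encoded by extra items, using $2q+1$ states (Section~\ref{sec:app}), so every approximation guarantee below applies to their formulation as well.

\subsection{Our Results}

The theorem of \cite{flx} rests on three conditions.

\begin{assump}[\cite{flx}]\label{as:flx}
\leavevmode
\begin{enumerate}[(1)]
\item The number $q$ of states is a constant.
\item The states are ordered, and no action can decrease the state.
\item Every expected profit $g_a$ is nonnegative.
\end{enumerate}
\end{assump}

Under these conditions it finds, in time $n^{2^{O(\ep^{-3})}}$, a policy with profit $\opt-O(\ep)\mopt$, where $\mopt=\max_s\DP(s,\cA)$. Condition (2) is the basis of the proof, since it limits a run to $q-1$ changes of state. It excludes every system in which a resource is released, a loss is recovered, or an environment fluctuates. The additive error is a second restriction, because $\mopt$ can be arbitrarily larger than $\opt$.

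Our main theorem removes both restrictions, and it also takes $q$ and $\ep$ out of the exponent. We assume $g_a\ge0$ throughout, except in Theorem~\ref{thm:hard}(3).

\begin{thm}\label{thm:main}
There are a computable function $f$ and a deterministic algorithm with the following guarantee. Given an instance with arbitrary transitions and a number $\ep\in(0,1)$, it runs in time $f(q,\ep)\cdot N^{O(1)}$ and outputs a randomized policy with expected profit at least $(1-\ep)\opt$. It also outputs a number in $[(1-\ep)\opt,\opt]$.
\end{thm}

The core of the proof is a structure theorem. A \emph{block} is either one action, or a pool of actions that is played in random order according to a fixed rule (Section~\ref{sec:block}).

\begin{thm}\label{thm:structure}
Every instance has a block adaptive policy with expected profit at least $(1-\ep)\opt$ that plays at most $J=(2/\ep)^{2^{O(q^2)}}$ blocks in every run.
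\end{thm}

The bound $J$ does not depend on the number of items or on the sizes of the probabilities and profits. For fixed $q$ it is polynomial in $1/\ep$.

The other two parts of Assumption~\ref{as:flx} cannot be dropped, and the scheme cannot be made fully polynomial.

\begin{thm}\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, the following hold.
\begin{enumerate}[(1)]
\item There is no FPTAS for $\opt$, even for $q=6$.
\item If $q$ is unbounded, $\opt$ cannot be approximated within any finite factor in polynomial time, even for deterministic acyclic transitions.
\item The conclusion of (2) also holds for $q=7$ if one action may have negative expected profit.
\end{enumerate}
\end{thm}

\noindent{\bf Our Approach:}
A block in \cite{flx} ends as soon as the state changes. Without monotonicity the state may change at every step, so a block must contain many transitions. Our pools are sets of actions whose expected transitions form a large, strongly connected and nearly balanced flow. If the actions available at each state are played in random order, all states use up their actions at almost the same rate. The walk therefore plays almost the whole pool and can be stopped at a prescribed state.

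The difficulty is that an optimal policy need not circulate in this way. Some transitions are frequent and some are rare, and which ones are which depends on the outcomes. We use induction on the set $F$ of transitions that the policy may make freely. Suppose that the policy is very likely to make every transition in $F$ many times. Then a sample of its future is a pool. Otherwise it has a definite chance of terminating before it does so, and until then it splits into boundedly many pieces, each of which has fewer free transitions.

Relative error requires a further idea, since the value $\DP(t,A)$ of a state can fall through many orders of magnitude as items are consumed. We show that only boundedly many orders of magnitude matter (Lemma~\ref{lem:scale}). Otherwise a random split of the items would combine a likely way of reaching $t$ with a valuable way of continuing from $t$, and the result would beat the optimum.

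Finally, the profit guaranteed by a tree of blocks depends only on boundedly many sums, its \emph{signature}. We enumerate the signatures approximately and realize them by matching and linear programming.

\subsection{Applications}

Theorem~\ref{thm:main} can replace the theorem of \cite{flx} wherever that is used as a black box. It also applies directly to recommending items without repetition to a user whose observed engagement moves among boundedly many states. We give three more examples, with proofs in Section~\ref{sec:app}. An EPTAS is a $(1-\ep)$-approximation algorithm whose running time is a function of $\ep$ times a fixed polynomial.

\subsubsection{Posted Pricing with Reusable Units}
A seller has $k$ units, $n$ customers and $T$ periods, with $T$ given in unary. An observed market state follows a Markov chain on $w$ states. In each period the seller waits or, if a unit is free, posts a price to a customer who has not been approached before. The valuation is drawn independently from a known finite distribution that depends on the customer and the market state. A buyer occupies one unit. At the end of each period, each occupied unit is returned independently with a given probability. The seller maximizes expected revenue.

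\begin{thm}\label{thm:reuse}
For fixed $k$ and $w$, posted pricing with reusable units has an EPTAS.
\end{thm}

\subsubsection{Stochastic Target with Losses}
A gambler starts with a fortune in $\{1,\dots,\bT-1\}$ and may take at most $m$ of $n$ bets, each at most once. Bet $i$ adds an independent integer $X_i$, possibly negative, with a known finite distribution. The game is lost when the fortune is at most $0$ and won when it is at least $\bT$. This is a version with losses of the stochastic target problem \cite{ilhan,flx}.

\begin{thm}\label{thm:target}
For fixed $\bT$, there is an EPTAS for maximizing the probability of winning. The error is relative and the target is not relaxed.
\end{thm}

\subsubsection{Programs with Exact Budgets}
Add $d$ budgets with arbitrary integer capacities to an instance. Each action now has an explicitly given joint distribution of a nonnegative profit, a next state, and a consumption vector in $\{0,\dots,b\}^d$. A step that exceeds a budget earns nothing and ends the run.

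\begin{thm}\label{thm:budget}
For fixed $q$, $b$ and $d$, this problem has an EPTAS that does not enlarge the capacities.
\end{thm}

\subsection{Related Work}

Dean, Goemans and Vondr\'ak \cite{dgv} began the study of approximation algorithms for adaptive stochastic knapsack. Block adaptive policies are due to Bhalgat, Goel and Khanna \cite{bgk}, and were developed by Li and Yuan \cite{liyuan}. Fu, Li and Xu \cite{flx} turned them into a general framework, which is the closest work to ours. That framework underlies the approximation schemes for Pandora's box with nonobligatory inspection \cite{bc,fll} and a recent extension to several selections \cite{multi}. In these applications the state is monotone, and the additive error has to be converted into a relative one separately.

Segev and Singla \cite{ss} obtained EPTASs for Probemax, free-order prophets and Pandora's box with commitment, by a separate reduction for each problem. Liu et al.\ \cite{liu} also gave an EPTAS for free-order prophets, a problem that is NP-hard \cite{asz}. For posted pricing of units that are never returned, Chakraborty et al.\ \cite{ceg} gave approximation schemes. The FPTAS framework of Halman et al.\ \cite{halman} concerns programs with a scalar state, and does not record which items remain. We know of no earlier approximation scheme for the class in Theorem~\ref{thm:main}, even with additive error.

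Several of our tools have earlier sources. From \cite{flx} we take signatures, the placement of an item on an antichain of blocks, and the use of continuation values that decrease along a run. Sampling a path of the optimal decision tree is the standard method for bounding adaptivity gaps \cite{gns,bsz}. Describing a walk by a stack at each vertex is familiar from Wilson's algorithm \cite{wilson}, and our random split of the items is in the spirit of color-coding \cite{ayz}. Section~\ref{sec:find} is a deterministic, two-sided variant of the treatment of large and small jobs in \cite{ss}.

\section{Policies and Decision Trees}\label{sec:pre}

A deterministic policy $\sigma$ started at $(s,A)$ is a finite tree. A node $v$ has a configuration $(s_v,A_v)$ and is reached with probability $P(v)$. An internal node is labeled by an action $a_v$ and has a child for each possible next state. For a function $X$ of configurations we write $X(v)=X(s_v,A_v)$.

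The function $\DP(t,A)$ is nondecreasing in $A$. In particular, for each fixed $t$, the number $\DP(t,A_v)$ never increases along a path. Also, every policy started at $(s,A)$, randomized or not, satisfies
\begin{equation}\label{eq:super}
\bE\big[\text{profit}+\DP(\text{final configuration})\big]\le \DP(s,A),
\end{equation}
because it could be continued optimally. Since profits are nonnegative, $\sum_vP(v)\DP(v)\le\DP(s,A)$ whenever the sum is over an antichain of nodes.

Color each item red or blue, independently and uniformly. The \emph{red simulation} of $\sigma$ moves a pointer down the tree of $\sigma$, and is \emph{in step} at the root. Suppose it is in step at an internal node $v$.
\begin{itemize}
\item If $i(a_v)$ is red, it plays $a_v$ and moves the pointer to the observed child, where it is in step.
\item If $i(a_v)$ is blue, it leaves the system untouched. It moves the pointer using privately sampled outcomes until the pointer reaches another node with state $s_v$. There it is in step again.
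\end{itemize}
The simulation ends when the pointer reaches a leaf. It uses only red items, and the pointer visits $v$ with probability $P(v)$. Whether the simulation is in step on a visit to $v$ depends only on the colors of the items in $A\setminus A_v$. If it is, we call $v$ \emph{in step}, and the true state is then $s_v$.

\begin{lemma}\label{lem:skip}
Each node is in step with probability at least $2^{-(q-1)}$. Moreover, every configuration satisfies $\bE[\DP(s,A\cap\Red)]\ge2^{-q}\DP(s,A)$, and the same holds for blue.
\end{lemma}
\begin{proof}
Fix $v$. For each state $u\ne s_v$ on the path to $v$, take the last action played at $u$ on that path. Suppose that these actions, of which there are at most $q-1$, all have red items. Let $v'$ be the last node on the path that is in step. If $v'\neq v$, then $i(a_{v'})$ is blue and the state $s_{v'}$ does not recur on the path. So $a_{v'}$ is one of the chosen actions, a contradiction. Hence $v$ is in step.

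For the second claim, simulate an optimal policy. At an internal node $v$, the item $i(a_v)$ is red with probability $1/2$, independently of whether $v$ is in step. So the profit of $a_v$ is collected with probability at least $2^{-q}P(v)$.
\end{proof}

For a finite set $\Lambda\subset(0,\infty)$, a number $y$ is \emph{covered} if $\lambda\le y<2\lambda$ for some $\lambda\in\Lambda$.

\begin{lemma}\label{lem:scale}
For every configuration $(s,A)$ and $\eta\in(0,1)$, there is a set $\Lambda$ of size at most $2^{O(q)}/\eta$ such that every deterministic policy started at $(s,A)$ satisfies
\[
\sum_{\text{leaves }v:\ \DP(v)\text{ not covered}}P(v)\,\DP(v)\le\eta\,\DP(s,A).
\]
\end{lemma}
\begin{proof}
Put $\theta=2^{-q}$, $\beta=\theta^2/4$ and $\zeta=\eta\beta/q$. Fix a state $t$, and consider the random variable $Z=\DP(t,A\cap\Blue)$. Call $y>0$ \emph{popular} if $Z$ lies in $I_y=[\theta y/2,\,y/\zeta]$ with probability at least $\beta$.

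A maximal family of popular numbers with pairwise disjoint intervals $I_y$ has at most $1/\beta$ members. Every popular number is within a factor $2/(\theta\zeta)$ of one of them. Hence $O(\beta^{-1}\log(2/(\theta\zeta)))$ points cover all popular numbers. Let $\Lambda$ be the union of these points over all $t$. It has the stated size, and it does not depend on the policy.

Now fix a policy. Let $L$ be the set of leaves $v$ with $s_v=t$ for which $y_v=\DP(v)$ is positive and not popular. Fix $v\in L$. The variable $\DP(t,A_v\cap\Blue)$ is at most $y_v$, and its mean is at least $\theta y_v$ by Lemma~\ref{lem:skip}. So it is at least $\theta y_v/2$ with probability at least $\theta/2$. It depends only on the colors in $A_v$, so it is independent of the event that $v$ is in step. It is also at most $Z$. Therefore, with probability at least $2\beta$, the node $v$ is in step and $Z\ge\theta y_v/2$. As $y_v$ is not popular,
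\begin{equation}\label{eq:unpop}
\Pr[v\text{ is in step and }Z>y_v/\zeta]\ge\beta.
\end{equation}

For a fixed coloring, run the red simulation. If it ends in step at a leaf in $L$, continue with the optimal policy for $(t,A\cap\Blue)$. This is a feasible policy, so
\[
Z\sum_{v\in L}P(v)\,\mathbf 1[v\text{ is in step}]\le\DP(s,A).
\]
Together with \eqref{eq:unpop}, this gives
\[
\beta\sum_{v\in L}P(v)y_v\le\bE\Big[\sum_{v\in L}P(v)\,\mathbf 1[v\text{ is in step}]\cdot\zeta Z\Big]\le\zeta\,\DP(s,A).
\]
Divide by $\beta$ and sum over the $q$ choices of $t$.
\end{proof}

\section{Block Adaptive Policies}\label{sec:block}

An \emph{edge} is an element of $\cV\times\cV$, with loops allowed. A transition from $u$ to $t$ \emph{traverses} the edge $(u,t)$. Given a set $F$ of edges, a transition whose edge is not in $F$ is an \emph{exit}. For a set $B$ of actions and an edge $e=(u,t)$, put
\[
m_e=\sum_{a\in B:\ s(a)=u}p_a(t),\qquad g(B)=\sum_{a\in B}g_a .
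\]

A \emph{pool} is a triple $(B,F,z)$ with the following properties.
\begin{itemize}
\item $F$ is a nonempty edge set that is strongly connected on the set $U$ of its endpoints, and $z\in U$.
\item The actions in $B$ belong to distinct items and have their sources in $U$.
\item $m_e>0$ for all $e\in F$.
\end{itemize}
For $\emptyset\ne S\subsetneq U$, let $\out(S)$ and $\inn(S)$ be the sums of $m_e$ over the edges of $F$ leaving and entering $S$. Define
\begin{equation}\label{eq:alpha}
\begin{gathered}
x_t=\sum_{u:\ (u,t)\notin F}m_{(u,t)},\qquad x=\sum_tx_t,\qquad
\rho=\max\Big\{\max_{e\in F}\Big(\frac{q^2}{m_e}\Big)^{1/4},\ \max_S\frac{\inn(S)}{\out(S)}-1\Big\},\\
\alpha=1-x-18q\rho .
\end{gathered}
\end{equation}
The term involving $S$ is omitted if $|U|=1$. We only use pools with $\alpha>0$. Thus $x$ measures the risk of an exit, and $\rho$ is small when the flow $(m_e)_{e\in F}$ is large and nearly balanced.

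A pool can be started at any state of $U$, and is played as follows. Let $R=\lfloor1/\rho\rfloor$, and give each action of $B$ an independent uniform \emph{label} in $\{1,\dots,R\}$. At the current state, play an unplayed action of $B$ with that source and with the smallest label, breaking ties in a fixed order. The pool ends in one of three ways.
\begin{itemize}
\item It \emph{exits} as soon as an exit occurs.
\item It \emph{finishes} when the state is $z$ and no unplayed action at $z$ has label at most $R-4q$.
\item It \emph{fails} if no action is available at a state other than $z$. The whole policy then stops.
\end{itemize}

A \emph{block} is a pool or a single action. We assign to each block a \emph{certified profit} $\wt g$ and \emph{certified probabilities} $\wt\pi_t$. For a single action $a$ these are $g_a$ and $p_a(t)$. For a pool they are
\[
\wt g=\alpha\, g(B),\qquad \wt\pi_t=\alpha\,\big(x_t+\mathbf 1[t=z]\big).
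\]

\begin{lemma}\label{lem:pool}
A pool has expected profit at least $\wt g$. For each $t$, it exits or finishes in state $t$ with probability at least $\wt\pi_t$.
\end{lemma}
\begin{proof}
Since $\alpha>0$, we have $R\ge18q$ and $1/R\le2\rho$. Also $m_e\ge q^2R^4$ for $e\in F$, and $\inn(S)\le(1+1/R)\out(S)$ for all $S$.

Sample the outcome of every action in advance. Let $C_e(j)$ count the actions with label at most $j$ whose source and outcome form the edge $e$. It is a sum of independent indicators with mean $jm_e/R$ and variance at most $m_e$. Let $\mathcal G$ be the event that no sampled outcome is an exit and that
\begin{equation}\label{eq:counts}
|C_e(j)-jm_e/R|\le m_e/R\qquad\text{for all }e\in F\text{ and }0\le j\le R.
\end{equation}
By Chebyshev's inequality and a union bound, $\Pr[\mathcal G]\ge1-x-1/R$. Assume that $\mathcal G$ holds.

At any moment, let $\ell_u\in\{0,\dots,R\}$ be the largest $j$ such that all actions at $u$ with label at most $j$ have been played. Every played action at $u$ has label at most $\ell_u+1$. By \eqref{eq:counts}, an edge $e\in F$ out of $u$ has been traversed between $(\ell_u-1)m_e/R$ and $(\ell_u+2)m_e/R$ times.

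Suppose that for some $\ell$ and some $\emptyset\ne S\subsetneq U$, we have $\ell_u\ge\ell+5$ on $S$ and $\ell_u\le\ell$ on $U\setminus S$. The walk has then left $S$ at least $(\ell+4)\out(S)/R$ times. It has entered $S$ at most
\[
(\ell+2)\inn(S)/R\le(\ell+3)\out(S)/R
\]
times. The difference is at least $\out(S)/R>1$, which is impossible for a walk. Hence at all times
\begin{equation}\label{eq:sync}
\max_{u\in U}\ell_u-\min_{u\in U}\ell_u\le4(q-1).
\end{equation}

Apply \eqref{eq:counts} to an edge of $F$ out of $z$. It shows that some action at $z$ has its label in $\{R-4q+1,R-4q+2,R-4q+3\}$. That action is never played, so $\ell_z\le R-4q+2$ throughout. By \eqref{eq:sync}, $\ell_u<R$ for all $u$, and the pool cannot fail. It therefore finishes. At that moment $\ell_z\ge R-4q$, so by \eqref{eq:sync} every action with label at most $R-8q$ has been played.

Consequently the pool finishes with probability at least $1-x-1/R\ge\alpha$. Each action is played with probability at least $1-x-9q/R\ge\alpha$. Whether an action is played is independent of its own outcome. So the expected profit is at least $\alpha g(B)$, and an exit to $t$ has probability at least $\alpha x_t$.
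\end{proof}

A \emph{block adaptive policy} is a tree whose internal nodes are labeled by blocks. Each internal node has one child for each state, and the block at that child can be started in that state. No item occurs twice on a root-to-leaf path. When a block ends in state $t$ without failing, the policy moves to the child for $t$.

The \emph{certified value} $\wt\bP$ is $0$ at a leaf and is $\wt g+\sum_t\wt\pi_t\wt\bP(\text{child for }t)$ at an internal node. By Lemma~\ref{lem:pool} and induction, the expected profit is at least the certified value. A block is \emph{good} if it is a single action or a pool with $\alpha\ge1/2$.

\subsection{Constructing a Block Adaptive Policy}

We prove Theorem~\ref{thm:structure} in the following form.

\begin{lemma}\label{lem:block}
There is a block adaptive policy of depth at most $J=(2/\ep)^{2^{O(q^2)}}$, with good blocks only, whose certified value is at least $(1-\ep)\opt$.
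\end{lemma}

A \emph{valuation} is a function $X(s,A)$ that is nondecreasing in $A$ and satisfies $0\le X\le\DP$. We use two kinds of operators on nonnegative functions. The first allows one good block:
\[
\Phi X(s,A)=\max\Big\{X(s,A),\ \max\Big(\wt g+\sum_t\wt\pi_t\,X(t,A\setminus i(B))\Big)\Big\}.
\]
The inner maximum is over the good blocks that can be started at $s$ and whose item set $i(B)$ lies in $A$. Thus $\Phi^J0\,(s_0,\cA)$ is the best certified value of a tree of good blocks with depth at most $J$.

For the second kind, an \emph{$F$-policy} is a deterministic policy that stops after its first exit, or earlier. Let $\sT_FX(s,A)$ be the maximum of $\bE[\text{profit}+X(\text{final configuration})]$ over $F$-policies started at $(s,A)$. Then $\sT_\emptyset X\le\Phi X$ and $\sT_{\cV\times\cV}0=\DP$.

Each of these operators $\mathsf O$ preserves order and satisfies $\mathsf OX\ge X$. By \eqref{eq:super} and Lemma~\ref{lem:pool}, it maps valuations to valuations, and
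\begin{equation}\label{eq:nonexp}
\mathsf O(X+\eta\DP)\le\mathsf OX+\eta\DP\qquad(\eta\ge0).
\end{equation}

Fix $F\neq\emptyset$, and define
\[
\Psi X=\max\Big\{\Phi X,\ \max_{e\in F}\sT_{F\setminus\{e\}}X\Big\}.
\]
We shall approximate $\sT_F$ by a bounded power of $\Psi$, and then use induction on $|F|$.

Fix a valuation $W$ and a function $\Wlow$ with $0\le\Wlow\le W$. In the tree of an $F$-policy, a node entered by an exit is an \emph{exit leaf}, and all other nodes are \emph{live}. Let $\bP(\sigma,Y)$ be the expected total payoff of $\sigma$ when, in addition to its profits, it receives $\Wlow$ at exit leaves and $Y$ at live leaves. An $F$-policy $\sigma$ started at $(s,A)$ is \emph{$(j,\Delta)$-simulable} if
\[
\bP(\sigma,Y)\le\Psi^jY(s,A)+\Delta\qquad\text{for every valuation }Y\ge W.
\]
This property persists when $j$ or $\Delta$ increases. The empty policy is $(0,0)$-simulable. We use three rules.
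\begin{enumerate}[(S1)]
\item A single action is $(1,0)$-simulable. So is an $F$-policy that stops no later than its first traversal of a fixed edge $e\in F$, because it is an $(F\setminus\{e\})$-policy.
\item Every $F$-policy started at $(s,A)$ is $(0,\DP(s,A))$-simulable, by \eqref{eq:super}. When we apply this rule to all that remains of a policy, we say that we \emph{abandon} it.
\item Let $\sigma$ be $(j,\Delta)$-simulable, and attach a $(j',\Delta_v)$-simulable policy at each live leaf $v$. The result is $(j+j',\ \Delta+\sum_vP(v)\Delta_v)$-simulable. Indeed, its payoff is at most $\bP(\sigma,\Psi^{j'}Y)+\sum_vP(v)\Delta_v$, and $\Psi^{j'}Y$ is a valuation that is at least $W$.
\end{enumerate}

For $M>0$, an $F$-policy is \emph{$M$-flat} if the following two conditions hold.
\begin{itemize}
\item $\DP(v)\le M$ at every live node $v$.
\item For each state $t$, the number $\Wlow(t,A_v)$ has the same value $w_t$ at all nodes $v$.
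\end{itemize}
Any piece of an $M$-flat policy is $M$-flat. For an action $a$ of such a policy, put
\[
x_a=\sum_{t:\ (s(a),t)\notin F}p_a(t),\qquad y_a=g_a+\sum_{t:\ (s(a),t)\notin F}p_a(t)w_t .
\]
The \emph{weight} of $a$ is $x_a+y_a/M$.

\begin{lemma}\label{lem:short}
Let $1/\delta\ge4$ be an integer. An $M$-flat policy in which every path has total weight at most $\delta$ is $\big((q/\delta)^{O(1)},\,9\delta^2M\big)$-simulable.
\end{lemma}
\begin{proof}
Put $\kappa=\delta^2/(180q)$ and $K=q^2\kappa^{-4}$. A \emph{round} from a live node follows the policy until the first edge of $F$ has been traversed $K$ times, then until the second edge has been traversed $K$ more times, and so on through $F$. The round is \emph{completed} if this is done by the time the policy stops. By (S1) and (S3), a round is $(|F|K,0)$-simulable.

The \emph{conditioned run} from a live node follows the policy, but draws each outcome conditionally on not being an exit. Write $\wt\Pr$ and $\wt\bE$ for its probabilities and expectations. Every live node is at least as likely in the conditioned run as in the true run. A live node is \emph{busy} if the conditioned run from it completes the round with probability at least $1-\delta^2$.

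\medskip\noindent\emph{Claim. The policy $\sigma_v$ that remains at a busy node $v$ is $(1,8\delta^2M)$-simulable.}

\medskip
Take a conditioned run from $v$ to a leaf. Let $B$ be its set of actions, $z$ its final state, and $c_e$ its number of traversals of $e$. For $e=(u,t)\in F$, let
\[
\mu_e=\sum_{a\in B:\ s(a)=u}\frac{p_a(t)}{1-x_a}.
\]
Since $p_a(t)\le1-x_a$, we have $m_e\le\mu_e\le m_e+\delta$.

For every real $\vartheta$, the process $\exp(\vartheta c_e-(\exp(\vartheta)-1)\mu_e)$, evaluated along the run, is a supermartingale with initial value $1$. Take $\vartheta=\pm\kappa$, use $\exp(\vartheta)-1\le\vartheta+\vartheta^2$, and apply Markov's inequality. Except with probability $2q^2\exp(-\kappa^2K)\le\delta^2$, all $e\in F$ satisfy
\begin{equation}\label{eq:mart}
c_e-(1+\kappa)\mu_e\le\kappa K,\qquad(1-\kappa)\mu_e-c_e\le\kappa K.
\end{equation}
Call the run \emph{typical} if it completes the round and satisfies \eqref{eq:mart}. This has probability at least $1-2\delta^2$.

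In a typical run $c_e\ge K$ for all $e\in F$. Hence \eqref{eq:mart} gives $(1-2\kappa)c_e\le\mu_e\le(1+3\kappa)c_e$, and so
\[
|m_e-c_e|\le3\kappa c_e .
\]
The run is a walk in $F$ that traverses every edge of $F$ at least twice. Thus $F$ is connected and each of its edges lies on a closed walk, so $F$ is strongly connected. It follows that $(B,F,z)$ is a pool that can be started at $s_v$.

The walk enters a set $S$ at most once more than it leaves $S$, and it leaves $S$ at least $K\ge1/\kappa$ times. Therefore
\[
\frac{\inn(S)}{\out(S)}\le\frac{(1+3\kappa)(1+\kappa)}{1-3\kappa}\le1+10\kappa .
\]
Also $m_e\ge K/2$ for $e\in F$. So $\rho\le10\kappa$ and $\alpha\ge1-x-\delta^2$, where $x=\sum_{a\in B}x_a\le\delta$. In particular the pool is good.

Let $Y\ge W$ be a valuation. Put $y=\sum_{a\in B}y_a\le\delta M$ and $Y_z=Y(z,A_v\setminus i(B))\le M$. By flatness, $Y(t,A_v\setminus i(B))\ge w_t$ for every $t$. Hence every typical run satisfies
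\begin{equation}\label{eq:lower}
\Phi Y(v)\ge(1-x-\delta^2)(y+Y_z).
\end{equation}
On the other hand, the true probability of a live node is its conditioned probability times the product of $1-x_a$ along the path to it. Since $\prod_{a\in B}(1-x_a)\le1-x+x^2$,
\begin{equation}\label{eq:upper}
\bP(\sigma_v,Y)\le\wt\bE\big[y+(1-x+x^2)Y_z\big].
\end{equation}
On a typical run, the integrand in \eqref{eq:upper} exceeds the right side of \eqref{eq:lower} by
\[
(x+\delta^2)y+(x^2+\delta^2)Y_z\le4\delta^2M .
\]
On any other run the integrand is at most $2M$. Thus $\bP(\sigma_v,Y)\le\Phi Y(v)+8\delta^2M$, which proves the claim.

\medskip
Now decompose the policy from its root. At a busy node, apply the claim to the entire remainder. At any other node, split off one round. That round is completed with true probability at most $1-\delta^2$, and if it is not completed then the policy has stopped. Repeat this $\delta^{-4}$ times, and abandon whatever remains. Something remains with probability at most $(1-\delta^2)^{\delta^{-4}}\le\delta^2$. The claim is used at most once in each run. By (S2) and (S3), the policy is $(\delta^{-4}|F|K,\,9\delta^2M)$-simulable.
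\end{proof}

\begin{lemma}\label{lem:flat}
For $\eta\in(0,1)$, every $M$-flat policy is $\big((q/\eta)^{O(1)},\,\eta M\big)$-simulable.
\end{lemma}
\begin{proof}
Let $b=\lceil11/\eta\rceil$ and $\delta=b^{-2}$. The expected sum of $x_a$ over a run is the probability of an exit. The expected sum of $y_a$ is at most $M$, by \eqref{eq:super}. So the expected total weight is at most $2$.

Follow the policy as long as the accumulated weight, including the next action, stays at most $\delta$. Lemma~\ref{lem:short} applies to this piece. If the policy continues, split off its next action by (S1). Repeat these two steps $b^3$ times, restarting the count of weight each time, and then abandon the remainder.

A run with a nonempty remainder has total weight more than $b^3\delta=b$. This has probability at most $2/b$. By (S3), the total error is at most $9b^3\delta^2M+2M/b=11M/b\le\eta M$.
\end{proof}

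The next lemma removes flatness. This is where Lemma~\ref{lem:scale} is used.

\begin{lemma}\label{lem:step}
Let $1/\eta\ge2$ be an integer. There is $j\le(2^q/\eta)^{O(1)}$, depending only on $q$ and $\eta$, such that $\sT_FW\le\Psi^jW+4\eta\DP$ for every nonempty $F$ and every valuation $W$.
\end{lemma}
\begin{proof}
Fix $(s,A)$, put $D=\DP(s,A)$, and take $\Lambda$ from Lemma~\ref{lem:scale}. Define the grid
\[
G=\{0\}\cup\{h\eta\lambda:\ \lambda\in\Lambda,\ h=1,\dots,2/\eta\}.
\]
Write $\lfloor y\rfloor_G$ for the largest grid point that is at most $y$, and choose $\Wlow=\lfloor W\rfloor_G$.

Let $\sigma$ attain $\sT_FW(s,A)$. If $\DP(v)$ is covered, then $W(v)-\Wlow(v)\le\eta\DP(v)$. Otherwise this difference is at most $\DP(v)$. By \eqref{eq:super} and Lemma~\ref{lem:scale},
\[
\sT_FW(s,A)\le\bP(\sigma,W)+2\eta D .
\]
It remains to show that $\sigma$ is $(j,2\eta D)$-simulable.

The \emph{level} of an item set $A'$ is the vector $\big(\lfloor\DP(t,A')\rfloor_G,\ \lfloor W(t,A')\rfloor_G\big)_{t\in\cV}$. Its coordinates never increase along a path. Hence at most $L=2q|G|$ actions on a path change the level. Whether an action changes the level is known before it is played, because the new item set does not depend on the outcome. Split these actions off by (S1). They separate the policy into at most $L+1$ successive \emph{phases}, and all nodes of a phase have the same level.

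Consider a phase. Among the heads of the edges of $F$, choose a state $u$ that maximizes $\lfloor\DP(u,\cdot)\rfloor_G$ at this level. Choose an edge $e\in F$ into $u$. By (S1), split off the part of the phase up to its first traversal of $e$. If this traversal occurs, it leads to a node $v$ with $s_v=u$, and there are two cases.

If $\DP(v)$ is not covered, abandon all that remains of $\sigma$. This happens at most once in a run. Apply Lemma~\ref{lem:scale} to the policy that follows $\sigma$ and stops at these nodes. It shows that their total error is at most $\eta D$.

Otherwise $\lambda\le\DP(v)<2\lambda$ for some $\lambda\in\Lambda$, and $2\lambda\in G$. Every later live node $v'$ of the phase is at the head of an edge of $F$. So $\lfloor\DP(v')\rfloor_G\le\lfloor\DP(v)\rfloor_G<2\lambda$, which implies $\DP(v')<2\lambda\le2\DP(v)$. The rest of the phase is therefore $2\DP(v)$-flat. Apply Lemma~\ref{lem:flat} with parameter $\eta'=\eta/(2L+2)$.

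For each phase number, the nodes $v$ of the second case form an antichain. By \eqref{eq:super}, they contribute error at most $2\eta'D$. Over all phases this is at most $\eta D$. By (S3), $\sigma$ is $(j,2\eta D)$-simulable with $j=(L+1)(q/\eta')^{O(1)}$. Since $|G|\le2^{O(q)}/\eta^2$, the bound on $j$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block} and Theorem~\ref{thm:structure}]
We show by induction on $k$ that for each $\eta\in(0,1)$ there is an integer $J_k(\eta)\ge1$, depending only on $q$, $k$ and $\eta$, such that
\begin{equation}\label{eq:ind}
\sT_FW\le\Phi^{J_k(\eta)}W+\eta\DP\qquad\text{for all }F\text{ with }|F|=k\text{ and all valuations }W .
\end{equation}
For $k=0$, take $J_0=1$. For $k\ge1$, Lemma~\ref{lem:step} gives $j\le(2^q/\eta)^{O(1)}$ with $\sT_FW\le\Psi^jW+(\eta/2)\DP$. Put $\eta'=\eta/(2j)$ and $J'=J_{k-1}(\eta')$. By the induction hypothesis, $\Psi X\le\Phi^{J'}X+\eta'\DP$ for every valuation $X$. Apply this to $X=W,\Psi W,\Psi^2W,\dots$ and use \eqref{eq:nonexp}. We obtain
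\[
\Psi^jW\le\Phi^{jJ'}W+j\eta'\DP .
\]
So \eqref{eq:ind} holds with $J_k(\eta)=jJ'$.

Each level of the induction raises $2^q/\eta$ to a bounded power, and there are $q^2$ levels. Hence $J=J_{q^2}(\ep)\le(2/\ep)^{2^{O(q^2)}}$. Taking $F=\cV\times\cV$ and $W=0$ gives $\Phi^J0\ge(1-\ep)\DP$.
\end{proof}

\subsection{Enumerating Signatures}

A \emph{type} is a pair $(u,t)\in\cV\times(\cV\cup\{\$\})$. An action $a$ with source $u$ has \emph{entry} $p_a(t)$ in type $(u,t)$ for $t\in\cV$, and entry $g_a$ in type $(u,\$)$. Its other entries are zero.

The \emph{shape} of a block adaptive policy records its tree, which blocks are single actions, and the pair $(F,z)$ of each pool. Its \emph{signature} has one coordinate for each block and each type, equal to the sum of the entries of that type in the block. For each single-action block there is one more coordinate, which counts its actions and so equals $1$.

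\begin{lemma}\label{lem:sig}
Let $\sigma$ be a policy of depth at most $J$ with good blocks, and let $\gamma\le1/(220q)$. Fill the shape of $\sigma$ with other sets of actions, so that no item occurs twice on a path and each signature coordinate is multiplied by a factor in $[1-\gamma,1+\gamma]$. The result is a block adaptive policy $\sigma'$ in which every pool has $\alpha\ge1/4$, and
\[
\wt\bP(\sigma')\ge(1-111q\gamma)^J\,\wt\bP(\sigma).
\]
\end{lemma}
\begin{proof}
Zero coordinates stay zero and positive coordinates stay positive. Every action has a positive transition entry at its source. So all sources are admissible, and pools remain pools. The counts are integers, so they remain $1$.

In a good pool $x\le1/2$ and $\rho\le1/36$. By \eqref{eq:alpha}, $x$ increases by at most $\gamma$ and $\rho$ by at most $3\gamma$. So $\alpha$ decreases by at most $55q\gamma\le110q\gamma\alpha$, and it remains at least $1/4$. Each certified profit and probability is therefore multiplied by at least $1-111q\gamma$. The certified value is a polynomial in these quantities, with nonnegative coefficients and degree at most $J$.
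\end{proof}

A signature coordinate may have many possible orders of magnitude. The following lemma reduces their number to $O(\log N)$ for fixed $q$ and $\ep$. Its proof is in Appendix~\ref{app:few}.

\begin{lemma}\label{lem:few}
Let $\Gamma=(2Nq)^{2q}/\ep$. In polynomial time one can compute an instance with one additional state and the following properties.
\begin{enumerate}[(1)]
\item Its optimum is at least $(1-2\ep)\opt$.
\item Each of its policies can be run on the original instance with at least the same expected profit.
\item In each type, its nonzero entries lie in at most $2q$ known intervals of the form $[y/\Gamma,y]$.
\end{enumerate}
\end{lemma}

In this instance, a nonzero signature coordinate lies in one of $2q$ known intervals $[y/\Gamma,ny]$. It can therefore be guessed within a factor $1+\gamma$ from a list of $O(q\gamma^{-1}\log(n\Gamma))$ numbers.

\subsection{Finding a Nearly Optimal Block Adaptive Policy}\label{sec:find}

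\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:few}, and let $q$ now count the states of the new instance. Let $\sigma$ be the policy given by Lemma~\ref{lem:block} for this instance. If it has no blocks, the empty policy suffices. Otherwise put $\gamma=\ep/(1100qJ)$. In this proof, \emph{bounded} means bounded by a computable function of $q$ and $\ep$. To guess something means to try all possibilities.

\medskip\noindent\emph{Step 1: Normalization.}
Guess the shape of $\sigma$, and guess which signature coordinates are zero. At each block, forbid the actions that contribute to one of its zero coordinates. The number $k$ of remaining coordinates is bounded. Guess each of them within a factor $1+\gamma$, and rescale so that the signature of $\sigma$ lies in $[1,1+\gamma]^k$. Forbid an action at a block if it contributes more than $1+\gamma$ to some coordinate there.

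Round each rescaled contribution down to a power of $1+\gamma$, or to $0$ if it is less than $\gamma/n$. For any set of at most $n$ contributions, the true sum $S$ and the rounded sum $\bar S$ satisfy
\begin{equation}\label{eq:round}
\bar S\le S\le(1+\gamma)\bar S+\gamma .
\end{equation}
In particular, the rounded signature of $\sigma$ lies in $[1-2\gamma,1+\gamma]^k$.

A \emph{placement} of an item assigns one of its actions to each block of some antichain, possibly the empty one. It has a rounded vector in $\mathbb R_{\ge0}^k$. A choice of one placement per item is exactly a filling of the shape in which no item occurs twice on a path. For each item and block, keep only one action for each rounded contribution vector. The number of placements of an item is then at most a bounded multiple of a bounded power of $\log N$. The same holds for the number of possible rounded vectors.

\medskip\noindent\emph{Step 2: Large and small placements.}
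The rounded vectors of the placements used by $\sigma$ have total $\ell_1$-norm at most $2k$. Let $\tau_j=(\gamma/(3k))^j$. For some $0\le j<\lceil2k/\gamma\rceil$, those with norm in $(\tau_{j+1},\tau_j]$ have total norm at most $\gamma$. Guess this $j$. Call a vector \emph{large} if its norm exceeds $\tau_j$, and \emph{small} if its norm is at most $\tau_{j+1}$.

The policy $\sigma$ uses $h\le2k/\tau_j$ large vectors. Guess their multiset, and let $H$ be their sum. By bipartite matching, find $h$ distinct items with placements that have these vectors.

Independently of the matching, consider the following linear program. It has a variable $\xi_{i,\pi}$ for each item $i$ and each of its placements $\pi$ whose rounded vector $\bar v_\pi$ is small:
\[
\xi\ge0,\qquad\sum_\pi\xi_{i,\pi}=1\ \text{ for all }i,\qquad H+\sum_{i,\pi}\xi_{i,\pi}\,\bar v_\pi\in[1-3\gamma,\,1+\gamma]^k .
\]
It is feasible: use the small placements of $\sigma$, and give all other items the empty placement. Compute a vertex. It has at most $n+k$ positive variables, so at most $k$ items are split between placements.

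\medskip\noindent\emph{Step 3: Rounding.}
Give the matched items their large placements. Give every unmatched item that is not split the placement chosen by the vertex. Leave the other items unused. Compared with the linear program, each coordinate loses at most $(h+k)\tau_{j+1}\le\gamma$.

By \eqref{eq:round}, the true rescaled signature lies in $[1-4\gamma,1+4\gamma]^k$. Each coordinate is thus a multiple of the corresponding coordinate of $\sigma$ by a factor in $[1-5\gamma,1+5\gamma]$. Lemma~\ref{lem:sig}, applied with $5\gamma$, shows that we have a block adaptive policy with certified value at least $(1-\ep)\wt\bP(\sigma)$.

\medskip\noindent\emph{Step 4: Selection.}
Among all guesses, keep the results that are block adaptive policies with $\alpha\ge1/4$ in every pool. Evaluate each of them with every $\alpha$ rounded down to a multiple of $\gamma$. This gives a rational lower bound on its certified value, and loses at most a factor $(1-4\gamma)^J\ge1-\ep$. Output the best policy and its lower bound. That bound is at least $(1-5\ep)\opt$, and it is at most the expected profit of the policy. Replacing $\ep$ by $\ep/5$ gives the stated guarantee.

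The number of guesses is at most a bounded multiple of $(\log N)^C$ for a bounded integer $C$. The sizes of the linear programs are at most such a quantity times $N^{O(1)}$. Since $(\ln N)^C\le C!\,N$, the total time is $f(q,\ep)N^{O(1)}$.
\end{proof}

\section{Budgets, Horizons and the Applications}\label{sec:app}

Identical single-use items can serve as a counter of any size. This lets us encode budgets without many states.

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
We may assume that each capacity $C_j$ is at most $bn$. Extend the state by a \emph{stock} vector in $\{0,\dots,b\}^d$, initially zero, and add a dead state with no actions. For each budget $j$, add $C_j$ \emph{token} items. A token has profit $0$ and raises coordinate $j$ of the stock by one, provided that it is less than $b$.

An original action subtracts its consumption from the stock. If the consumption exceeds the stock, it earns nothing and leads to the dead state. The new instance has $q(b+1)^d+1$ states.

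In every run, the stock plus the unused tokens equals the remaining capacity. So a policy of the new instance can be run on the original one with at least the same profit. Conversely, an original policy is reproduced exactly by refilling the stock as far as possible before each step. The two optima agree, and Theorem~\ref{thm:main} applies.
\end{proof}

A bound $T$ on the number of steps is a single budget from which each original action consumes one unit. A terminal profit $h\ge0$ is one more item. In state $s$ it pays $h(s)$, consumes no budget, and leads to the dead state. Only expected profits matter here, so the profits may be taken to be deterministic. This encodes the formulation of \cite{flx} with $2q+1$ states.

\begin{proof}[Proof of Theorem~\ref{thm:reuse}]
The state is the market state together with the number of occupied units, so $q=w(k+1)$. Each customer is an item. In each state with a free unit, it has one action for each price in the support of the valuation, and other prices are dominated. Add $T$ items that represent waiting. The transition law of an action combines the sale, the returns and the move of the market. Impose the horizon $T$ and apply Theorem~\ref{thm:main}.
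\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
The states are the fortunes $1,\dots,\bT-1$ and one terminal state. In state $s$, bet $i$ has expected profit $\Pr[s+X_i\ge\bT]$. It moves to $s+X_i$ if this lies in $\{1,\dots,\bT-1\}$, and to the terminal state otherwise. The expected profit of a policy is its probability of winning. Impose the horizon $m$ and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Limits of Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(1) By the strong NP-hardness of \textsc{3-Partition} \cite{gj}, the following problem is NP-hard. We are given $n=3m\ge6$ polynomially bounded integers $d_i$ with sum zero, and we ask whether they can be split into triples with sum zero. Put $K=1+\max_i|d_i|$, $a_i=K+d_i$ and $b_i=K-d_i$. Also put
\[
Q_0=\sum_{k=1}^mK^2(n-3k)^2,\qquad\tau=\frac1{12KnQ_0}.
\]
The states are $0,\dots,5$, and the initial state is $0$. Item $i$ has one action in each state:
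\[
\begin{array}{c|c|l}
\text{state}&\text{profit}&\text{next state}\\\hline
0,\ 1&0&1,\ 2\text{ respectively}\\
2&0&3\text{ with probability }\tau,\text{ otherwise }0\\
3&\tau a_ib_i&4\text{ with probability }\tau a_i,\ 5\text{ with probability }\tau b_i,\text{ otherwise }3\\
4&b_i&4\\
5&a_i&5
\end{array}
\]
Stopping early never helps. From $(3,A)$, a policy is therefore an ordering of $A$. The $j$-th item $i$ is played in state $3$ with probability $(1-2K\tau)^{j-1}$. It then contributes
\[
\tau\Big(a_ib_i+\sum_{i'\text{ after }i}(a_ib_{i'}+b_ia_{i'})\Big).
\]
For every ordering, these contributions add up to
\[
\tau\Big(\sum_{i\in A}a_i\Big)\Big(\sum_{i\in A}b_i\Big)=\tau\big(K^2|A|^2-d(A)^2\big),\qquad\text{where }d(A)=\sum_{i\in A}d_i .
\]

Before state $3$ is reached, a policy is again an ordering. Let $A_k$ be the set that remains after its first $3k$ items. It reaches $(3,A_k)$ with probability $\tau(1-\tau)^{k-1}$. Hence
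\[
(1-3Kn\tau)\,\tau^2Q\le\opt\le\tau^2Q,\qquad\text{where }Q=\max_{\text{orderings}}\sum_{k=1}^m\big(K^2|A_k|^2-d(A_k)^2\big).
\]
If the partition exists, then $Q=Q_0$ and $\opt\ge\tau^2(Q_0-1/4)$. Otherwise $Q\le Q_0-1$ and $\opt\le\tau^2(Q_0-1)$. An approximation with $\ep=1/(4Q_0)$ distinguishes the two cases, and $Q_0$ is polynomially bounded.

\medskip
(2) Given a 3-CNF formula, create one item for each occurrence of a literal. We build an acyclic graph whose vertices are the states and whose arcs are deterministic actions. It is a series of gadgets.

The gadget of a variable $x$ has two parallel paths, each starting with a new item. One path then uses the items of all occurrences of $\neg x$, and represents the value true. The other uses the items of all occurrences of $x$, and represents the value false. The gadget of a clause has three parallel arcs, which use the items of its three literals. A final arc uses a new item and has profit $1$, and all other profits are $0$.

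A path through all gadgets that repeats no item exists exactly when the formula is satisfiable. So $\opt=1$ in that case, and $\opt=0$ otherwise.

\medskip
(3) Add a new initial state to the instance in (1). Its only action uses a new item, has profit $-\tau^2(Q_0-1/2)$, and leads to state $0$. Then $\opt>0$ exactly when the partition exists.
\end{proof}

\section{Concluding Remarks}

We have shown that stochastic dynamic programs with single-use items, boundedly many states and nonnegative expected profits have an EPTAS, whatever their transitions are. Of the three conditions in Assumption~\ref{as:flx}, monotonicity can be dropped and the other two cannot, unless $\mathrm{P}=\mathrm{NP}$.

Our function $f$ is very large, and we have not tried to optimize it. It would be interesting to know whether the depth in Theorem~\ref{thm:structure} can be polynomial in both $q$ and $1/\ep$. Our proofs also require the state to be observed, and we do not know whether an approximation scheme exists for boundedly many hidden states. Finally, Theorem~\ref{thm:budget} needs bounded consumption in each step, so it does not cover stochastic knapsack with arbitrary sizes and exact capacity.

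\appendix
\section{Proof of Lemma~\ref{lem:few}}\label{app:few}

Fix a type. Let $M_i$ be the largest entry of that type among the actions of item $i$. Let $M^*$ be the $2q$-th largest of the numbers $M_i$, or $0$ if $n<2q$. An entry of an action of item $i$ is \emph{negligible} if it is less than $\max\{M_i,M^*\}/\Gamma$.

Do this for every type, and set all negligible entries to zero. Multiply the remaining transition probabilities by $1-\ep/n$. Send the missing probability to a new state $\bot$, which has no actions.

\medskip\noindent\emph{Property (3).}
Before the multiplication, a surviving entry of item $i$ lies in $[M^*/\Gamma,M^*]$ if $M_i\le M^*$, and in $[M_i/\Gamma,M_i]$ otherwise. Fewer than $2q$ items have $M_i>M^*$, so $2q$ intervals suffice. The multiplication only rescales them. Every entry $p_a(\bot)$ lies in $[\ep/n,1]\subseteq[1/\Gamma,1]$.

\medskip\noindent\emph{Property (2).}
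No entry of an original type has increased. A policy for the new instance can be run on the original one by pretending, with the appropriate probability after each step, that $\bot$ has been reached.

\medskip\noindent\emph{Property (1).}
A \emph{route} is a sequence of actions of distinct items, in which each action but the last has a designated outcome. The first source is $s_0$, and each designated outcome is the source of the next action. The entries of the route are the probabilities of the designated outcomes and the profit of the last action. Their product is its \emph{yield}. A policy can follow a route for as long as the outcomes are as designated, so every yield is at most $\opt$.

Call a route \emph{bad} if it has at most $2q$ actions and some negligible entry. The action with that entry can be replaced by one whose entry of the same type is at least $\Gamma$ times as large. Indeed, either the same item has such an action, or $2q$ distinct items have one, and at most $2q-1$ of them occur elsewhere on the route. The replacement gives another route. So a bad route has yield at most $\opt/\Gamma$.

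Sample an independent outcome for every action in advance, and run an optimal policy on the original instance. Call a step \emph{lost} if its profit entry is negligible, or if an earlier transition of the run had a negligible entry.

In the first case, erase the loops of the walk that leads to the step. In the second case, erase the loops separately before and after one such transition. Either way we obtain a bad route that ends with the action of the lost step, since it has at most $(q-1)+1+(q-1)+1=2q$ actions. All its designated outcomes agree with the sampled ones, and different lost steps give different routes.

The expected profit of the lost steps is therefore at most the sum of the yields of all bad routes. There are at most $(2Nq)^{2q}$ such routes, so this sum is at most $\ep\,\opt$. Finally, a run has at most $n$ steps, so multiplying the probabilities by $1-\ep/n$ costs at most a further factor $1-\ep$. The new optimum is thus at least $(1-2\ep)\opt$. \qed

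\end{document}
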